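\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\cO}{\mathscr O}
\newcommand{\cS}{\mathscr S}
\newcommand{\cB}{\mathscr B}
\newcommand{\cD}{\mathscr D}
\newcommand{\cH}{\mathscr H}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{Lemma}\textbf{\theLemma.} }

\begin{document}
\title{The decomposition theorem for the Hochschild product and crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to S$ be a projective morphism of smooth varieties whose canonical bundle is torsion locally over $S$. We prove that the decomposition theorem for $f$ is multiplicative for the product of polyvector fields. Hence the Hochschild cohomology of $X$ has a multiplicative trigrading. Its product is governed by a sheaf of Cohen--Macaulay algebras on $T^*S$, and can be tested on finite dimensional Jacobian algebras. We apply this to the conjectural crepant invariance of the Hochschild cohomology ring. In every dimension, and without a derived equivalence, we prove it for small resolutions whose generic critical points are simple, and for any two smooth good minimal models that are limits of the same family. The general conjecture remains open.
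\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\para Let $X$ be a smooth quasi-projective variety over $\C$. Put
\[
\HT^{p,q}(X)=H^q(X,\wedge^pT_X),\qquad \HT^*(X)=\bigoplus_{p+q=*}\HT^{p,q}(X).
\]
By Kontsevich~\cite{Ko} and Calaque--Van den Bergh~\cite{CV}, the ring $\HT^*(X)$ is isomorphic to the Hochschild cohomology ring $\HH^*(X)$. For Calabi--Yau $X$ it is the mirror of a quantum cohomology ring.

\para C\u ald\u araru--Huang~\cite{CH} and Huang--Xu~\cite{HX} studied this product for orbifolds, guided by two predictions. The first is that the gradings on the cohomology of the mirror should be visible as multiplicative gradings on $\HH^*$. The second is that the ring should not change as one moves in the stringy K\"ahler moduli space. In particular, all projective crepant resolutions of a given variety should have the same Hochschild cohomology ring. We call this \emph{crepant invariance}. Its mirror, for the small quantum cohomology of Calabi--Yau manifolds, is a theorem of McLean~\cite{Mc}.

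Crepant invariance follows from the derived equivalence conjectured by Bondal--Orlov and Kawamata~\cite{BO,Ka1}. That equivalence is known for threefolds and for flops with one dimensional fibers~\cite{Br,VdB}, and in toric, symplectic and quasi-symmetric situations~\cite{Ka2,Kal,HS}, among others. In this paper we approach both predictions through Hodge modules.

\para\textbf{The multiplicative decomposition.}
A \emph{Calabi--Yau morphism} is a projective morphism $f:X\to S$ of smooth quasi-projective varieties such that, Zariski locally on $S$, a positive power of $\omega_X$ is trivial. Examples are any morphism from a projective Calabi--Yau manifold, a base point free pluricanonical map, and a projective crepant resolution $X\to Z$ followed by a closed embedding $Z\subset S$.

Let $\cS=\Sym T_S$, and consider the Koszul algebra
\[
K_f=\big(\wedge^{\bullet}T_X\otimes f^*\cS,\ \partial\big),\qquad \partial v=df(v)\ \text{ for } v\in T_X .
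\]
Here $T_X$ has cohomological degree $-1$, and both $T_X$ and $T_S$ have \emph{weight} $1$. Set
\[
\cB_f=Rf_*K_f,\qquad B_f^i=R^if_*K_f,\qquad B_f=\bigoplus_iB_f^i[-i].
\]
We call $B_f$ the \emph{conormal algebra}. It is a coherent sheaf of graded commutative algebras on $T^*S$.

\para\textbf{Theorem A.}
{\em Let $f:X\to S$ be a Calabi--Yau morphism, with a relatively ample line bundle.
\begin{enumerate}
\item Every nonzero $B_f^i$ is Cohen--Macaulay with conic Lagrangian support.
\item The Lie algebra $\mathfrak{sl}_2$ acts on $B_f$ by $\cS$-linear derivations, and its Cartan element acts on $B^i_f$ by $i$.
\item There is an isomorphism of algebras $\cB_f\cong B_f$ in the derived category of graded $\cS$-modules. It induces a decomposition
\[
\HT^{p,q}(X)=\bigoplus_i\HT^{p,q}_i(X),\qquad
\HT^{p,q}_i(X)=H^{q-p-i}\big(S,B_f^i\otimes^L_{\cS}\cO_S\big)_p ,
\]
with $\HT^{p,q}_i\cdot\HT^{p',q'}_{i'}\subset\HT^{p+p',q+q'}_{i+i'}$.
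\end{enumerate}}
The subscript $p$ means weight $p$. If $X$ and $S$ are projective and $\omega_X$ is trivial, the grading $i$ splits the perverse filtration of $f$ on $H^*(X,\C)$.

For the cup product, multiplicative decompositions are rare; see~\cite{V,MSY,MD}. Theorem A says that for the Hochschild product they exist for every Calabi--Yau morphism. The relation between $K_f$ and filtered direct images is due to Laumon~\cite{La}; see also~\cite{PS}. The closest earlier work is by Ginzburg~\cite{Gi}, who combined a Koszul algebra of this kind with Saito's Cohen--Macaulay theorem for the Grothendieck--Springer resolution. The splitting we use is one of Deligne's~\cite{D2}.

\para\label{jac}\textbf{Jacobian algebras.}
Each component of the support of $B_f$ is the conormal variety $\Lambda_W$ of a subvariety $W\subset S$. Near the generic point of $W$ choose \'etale coordinates $(s,x)$ with $W=\{x=0\}$. For $z\in W$ let $N=\{s=s(z)\}$ be the normal slice and put $X_N=f^{-1}(N)$. It is smooth for general $z$. For a conormal vector $\xi$ let $w=\sum\xi_jx_j$, and let $u=w\circ f$ on $X_N$. Define $J_f(z,\xi)$ to be the stalk at $z$ of
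\[
R^*f_*\big(\wedge^\bullet T_{X_N},\ \iota_{du}\big).
\]
If the critical points of $u$ on $f^{-1}(z)$ are isolated, this is the product of their Jacobian algebras. We show that for general $(z,\xi)$ it is always finite dimensional, and is a fiber of $B_f$.

\para\textbf{Theorem B.}
{\em Let $f:X\to S$ and $g:Y\to S$ be Calabi--Yau morphisms. Let $\kappa:B_f\to B_g$ be an isomorphism of $\cS$-modules preserving degree and weight. Suppose that for each component $\Lambda_W$ and general $(z,\xi)$ the induced map $J_f(z,\xi)\to J_g(z,\xi)$ is multiplicative. Then $\kappa$ is an isomorphism of algebras, and $\HT^*(X)\cong\HT^*(Y)$ as trigraded rings.}

\para\textbf{Small resolutions.}
A resolution $f:X\to Z$ is \emph{small} if for every $k>0$ the locus $\{z:\dim f^{-1}(z)\ge k\}$ has codimension greater than $2k$. The cohomology of $X$ is then the intersection cohomology of $Z$. Goresky and MacPherson observed that the resulting cup product depends on the resolution~\cite{GM}.

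Fix a closed embedding $Z\subset S$. We say that $f$ is of \emph{simple type} if the following holds for each component $\Lambda_W$, $W\neq Z$, of the characteristic variety of the intersection complex of $Z$. For some choice of coordinates in~(\ref{jac}) and general $(z,\xi)$, all critical points of $u$ on $f^{-1}(z)$ are simple, that is, of type $A$, $D$ or $E$.

\para\textbf{Theorem C.}
{\em Let $Z$ be a normal quasi-projective variety with $K_Z$ Cartier. Suppose that $Z$ has a projective small resolution of simple type. Then all its projective small resolutions are of simple type. For any two of them, $X$ and $Y$, the identification of the two direct images with the intersection complex induces an isomorphism of bigraded rings $\HT^*(X)\cong\HT^*(Y)$. In particular $\HH^*(X)\cong\HH^*(Y)$ as graded rings.}

\medskip
There is no bound on the dimension of $Z$ or of the fibers. The condition is empty when the characteristic variety is irreducible, as for Schubert varieties in Grassmannians~\cite{BFL}. It holds for all threefolds by~\cite[Theorem 1.14]{R}.

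\para\textbf{Limits of families.}
Huybrechts compared birational hyperk\"ahler manifolds by realizing them as two limits of one family~\cite{Hu}. When the canonical bundle is nontrivial, the groups $\HT^{p,q}$ can jump in families, so an isomorphism between them cannot simply be specialized. The conormal algebra, however, is flat over the base curve.

\para\textbf{Theorem D.}
{\em Let $S\to T$ be a smooth morphism to a smooth curve, and let $0\in T$. Let $f:X\to S$ and $g:Y\to S$ be Calabi--Yau morphisms, with $X$ and $Y$ smooth over $T$. If $X$ and $Y$ are isomorphic over $S\setminus S_0$, then $\HT^*(X_0)\cong\HT^*(Y_0)$ as bigraded rings.

In particular, this holds for any two smooth projective families over $T$ with relatively semiample canonical bundles that are isomorphic over $T\setminus0$.}

\para We do not prove crepant invariance in general, even for small resolutions. Nor do we compare a resolution with the twisted sectors of an orbifold. We describe the remaining difficulty in~(\ref{open}).

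\para\textbf{Plan of the paper.}
Section 2 relates the conormal algebra to Hodge modules. Sections 3 and 4 prove Theorems A and B. Section 5 compares the critical points on two small resolutions. Section 6 proves Theorems C and D and returns to mirror symmetry.

\section{The conormal algebra}
We recover polyvector fields from $\cB_f$, and then apply Saito's theory.

\para We work in the derived category of graded quasi-coherent $\cS$-modules, with the tensor product $\otimes^L_{\cS}$. We write $A\langle j\rangle$ for the object whose weight $p$ part is $A_{p-j}[2j]$. The functor $Rf_*$ is lax monoidal, so $\cB_f$ is an algebra in this category.

On $X\times_ST^*S$, the complex $K_f$ is the Koszul complex of the section $(x,\xi)\mapsto df_x^*\xi$. Therefore the support $\Lambda$ of $B_f$ satisfies
\begin{equation}\label{supp}
\Lambda\subset\{(z,\xi): df_x^*\xi=0\text{ for some }x\in f^{-1}(z)\}.
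\end{equation}

\begin{Lemma}\label{restrict}
\begin{enumerate}
\item There is an isomorphism of algebras
\[
\cB_f\otimes^L_\cS\cO_S\cong\bigoplus_pRf_*\wedge^pT_X[p],
\]
where the $p$-th summand has weight $p$.
\item Let $N\subset S$ be a smooth subvariety transversal to $f$, and let $f_N:X_N\to N$ be the restriction. Then $\cB_{f_N}\cong\cB_f\otimes^L_{\cO_S}\cO_N$ as algebras over $\Sym T_N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The terms of $K_f$ are locally free over $f^*\cS$, and $\partial$ vanishes modulo $T_S$. So (1) is the projection formula, which respects products.

For (2), transversality says that the inclusion of two-term complexes
\[
[T_{X_N}\to f_N^*T_N]\longrightarrow[T_X\to f^*T_S]|_{X_N}
\]
is a quasi-isomorphism. Taking symmetric algebras gives a quasi-isomorphism of dg algebras $K_{f_N}\to K_f|_{X_N}$. Since $X$ and $N$ are Tor-independent over $S$, base change finishes the proof.
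\end{proof}

\para\label{derivation}\textbf{The Lefschetz derivation.}
Contraction with a local $1$-form on $X$ is an odd $f^*\cS$-linear derivation of $K_f$. It anticommutes with $\partial$, has degree $1$, and lowers weight by $1$. It defines a chain map
\[
c:\Omega^1_X[-1]\otimes K_f\longrightarrow K_f
\]
which satisfies the Leibniz rule as an identity of chain maps.

Let $\eta:\cO_X\to\Omega^1_X[1]$ be the first Chern class of the relatively ample line bundle. Compose $\eta\otimes1$ with $c$ and push forward. We obtain $e:\cB_f\to\cB_f\langle1\rangle$. If $m$ is the multiplication of $\cB_f$, then
\begin{equation}\label{leibniz}
e\circ m=m\circ(e\otimes1+1\otimes e).
\end{equation}

\para\label{saito}\textbf{Hodge modules.}
We use right $\cD$-modules, and filter $\omega_X$ so that $\gr_0^F\omega_X=\omega_X$. Put $n=\dim X$. The filtered direct image is
\[
f_+\omega_X=Rf_*\big(\Omega_X^{n+\bullet}\otimes f^*\cD_S\big),\qquad M_f^i=\cH^if_+\omega_X .
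\]
We use the following results of Saito \cite[Th\'eor\`eme 5.3.1, Lemme 5.1.13]{S1}, \cite[Theorem 3.21 and \S4]{S2}.
\begin{itemize}
\item The filtered complex $f_+\omega_X$ is strict, and each $M^i_f$ underlies a polarizable pure Hodge module.
\item The $i$-th power of the Lefschetz operator is a filtered isomorphism $M_f^{-i}\to M_f^i$, up to Tate twist.
\item For a nonzero Hodge module $M$, the sheaf $\gr^FM$ on $T^*S$ is Cohen--Macaulay. Its support is the characteristic variety, which is conic Lagrangian.
\item A polarizable pure Hodge module is a direct sum of modules with strict support. Restriction to an open set meeting all the strict supports is fully faithful.
\end{itemize}

\begin{Proposition}\label{hodge}
Let $f$ be a Calabi--Yau morphism. Every nonzero $B_f^i$ is Cohen--Macaulay with conic Lagrangian support, and $e^i:B_f^{-i}\to B_f^i$ is bijective for $i\ge0$.
\end{Proposition}

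\begin{proof}
The standard isomorphism $\Omega_X^{n-p}\cong\omega_X\otimes\wedge^pT_X$ turns wedge product with a $1$-form into contraction. It identifies the associated graded of $\Omega_X^{n+\bullet}\otimes f^*\cD_S$ with $\omega_X\otimes K_f$. By strictness,
\begin{equation}\label{laumon}
\gr^FM_f^i\cong R^if_*(\omega_X\otimes K_f).
\end{equation}
The Lefschetz operator is wedge product with the \v Cech cocycle of closed $1$-forms representing $\eta$. So it induces $e$ on the right hand side, up to a nonzero scalar. If $\omega_X$ is trivial, the proposition follows from~(\ref{saito}).

The statement is local on $S$, so in general we may assume that $\omega_X^{\otimes r}$ is trivial. The associated \'etale $\mu_r$-cover $\widetilde X\to X$ has trivial canonical bundle. Its Koszul algebra is the pullback of $K_f$. Hence $B_f$ is the $\mu_r$-invariant summand of $B_{\tilde f}$, compatibly with $e$. All the assertions pass to this summand.
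\end{proof}

\section{Proof of Theorem A}
We show that a derivation satisfying hard Lefschetz forces a multiplicative splitting. The normal form in the first half of the proof is Deligne's~\cite{D2}.

\begin{Proposition}\label{split}
Let $(A,m)$ be a bounded algebra in the derived category of graded $\cS$-modules, with cohomology sheaves $H^i$. Let $e:A\to A\langle1\rangle$ satisfy \eqref{leibniz}, and suppose that $e^i:H^{-i}\to H^i$ is bijective for all $i\ge0$. Then $A$ is isomorphic as an algebra to $V=\bigoplus H^i[-i]$. Moreover, the Lefschetz $\mathfrak{sl}_2$ acts on $V$ by derivations.
\end{Proposition}

\begin{proof}
Let $e_0:V\to V\langle1\rangle$ be the map induced by $e$ on cohomology, and let $h$ act on $H^i$ by $i$. The Lefschetz decomposition gives $\lambda:V\to V\langle-1\rangle$ such that $(e_0,h,\lambda)$ is an $\mathfrak{sl}_2$-triple in
\[
\mathfrak g=\bigoplus_j\Hom(V,V\langle j\rangle).
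\]
The Lie algebra $\mathfrak g$ acts on itself and on
\[
P=\bigoplus_j\Hom(V\otimes^LV,V\langle j\rangle),
\]
where $a\cdot\mu=a\circ\mu-\mu\circ(a\otimes1+1\otimes a)$. On both spaces $h$ is diagonalizable with finitely many eigenvalues. So both are direct sums of finite dimensional $\mathfrak{sl}_2$-modules. We call the eigenvalue of $h$ the \emph{level}.

By Deligne's criterion~\cite{D1}, there is an isomorphism $A\cong V$ inducing the identity on cohomology. Negative Ext groups between sheaves vanish. So under this isomorphism
\[
e=e_0+\sum_{k\le1}y_k,
\]
with $y_k$ of level $k$. We have $\mathfrak g=[e_0,\mathfrak g]\oplus\ker(\ad\lambda)$, compatibly with the level and with $j$. Thus there is $x\in\Hom(V,V)$ of level $k-2$ such that $y_k+[x,e_0]$ commutes with $\lambda$. The automorphism $1+x$ induces the identity on cohomology. Conjugation by it replaces $y_k$ by $y_k+[x,e_0]$ and changes nothing in higher levels. By descending induction on $k$ we arrange that
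\[
[\lambda,y_k]=0\qquad\text{for all }k.
\]

Now transport $m$ to $V$. The complex $H^a\otimes^LH^b$ lies in degrees $\le0$. Hence
\[
\Hom\big(H^a[-a]\otimes^LH^b[-b],\,H^c[-c]\big)
\]
vanishes for $c>a+b$, and equals $\Hom(H^a\otimes H^b,H^c)$ for $c=a+b$. It follows that $m=m_0+m_{-1}+\cdots$, where $m_{-k}$ has level $-k$ and $m_0$ is the product on cohomology.

Equation \eqref{leibniz} says that $e\cdot m=0$ in $P$. Its part of level $2$ is $e_0\cdot m_0=0$. A highest weight vector of weight zero is invariant, so $\lambda\cdot m_0=0$. This proves the last assertion.

Suppose that $m\ne m_0$, and let $k>0$ be minimal with $m_{-k}\neq0$. The part of level $2-k$ of $e\cdot m=0$ is
\[
e_0\cdot m_{-k}+y_{2-k}\cdot m_0=0 .
\]
Apply $\lambda$. It commutes with $y_{2-k}$ and kills $m_0$, so $\lambda\cdot(e_0\cdot m_{-k})=0$. But $\lambda e_0$ is injective on the negative weight spaces of a finite dimensional $\mathfrak{sl}_2$-module. This is a contradiction, so $m=m_0$. The units agree because a multiplication has at most one unit.
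\end{proof}

\begin{proof}[Proof of Theorem A]
Part (1) is Proposition~\ref{hodge}. By the same proposition and \eqref{leibniz}, Proposition~\ref{split} applies to $\cB_f$. This gives (2) and the isomorphism $\cB_f\cong B_f$. Apply $-\otimes^L_\cS\cO_S$ and take hypercohomology. By Lemma~\ref{restrict}(1), the part of degree $q-p$ and weight $p$ is $\HT^{p,q}(X)$. This proves (3).
\end{proof}

\section{Proof of Theorem B}
We identify the algebras $J_f(z,\xi)$ with fibers of $B_f$. Then we use the absence of embedded components.

\para Keep the notation of~(\ref{jac}). Let $(s,x,\sigma,\xi)$ be the induced coordinates on $T^*S$, so that $\Lambda_W=\{x=0,\ \sigma=0\}$. Let
\[
\rho=(s,\xi):T^*S\to\C^{\dim S}.
\]
The restriction of $\rho$ to $\Lambda_W$ is \'etale.

\begin{Lemma}\label{fiber}
On a suitable analytic neighborhood of a general point of $\Lambda_W$, the direct image $\rho_*B_f$ is a vector bundle of algebras. Its fiber at $(z,\xi)$ is $J_f(z,\xi)$.
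\end{Lemma}

\begin{proof}
A general point of $\Lambda_W$ lies on no other component of $\Lambda$. Near it each nonzero $B_f^i$ is finite over $\C^{\dim S}$ and Cohen--Macaulay of dimension $\dim S$. So it is locally free over $\C^{\dim S}$.

By generic smoothness, $f$ is transversal to $N$ for general $z$. Next apply generic smoothness to a stratification of $f^{-1}(W)$ by smooth varieties. For general $z\in W$ it shows that the image of $df$ contains $T_zW$ at every point of $f^{-1}(z)$. By \eqref{supp}, $\sigma$ vanishes on $\Lambda\cap T^*_zS$.

We compute the derived restriction of $\cB_f$ to the fiber of $\rho$, as a complex on $N$. Fixing $s$ gives $\cB_{f_N}$, by Lemma~\ref{restrict}(2). Fixing $\xi$ then gives $Rf_*(\wedge^\bullet T_{X_N},\iota_{du})$. The fiber of $\rho$ meets $\Lambda\cap T_z^*S$ only at the point with $\sigma=0$. There all $B^i_f$ are flat over $\C^{\dim S}$, so restriction commutes with cohomology. Taking the stalk at $z$ proves the lemma.
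\end{proof}

\begin{proof}[Proof of Theorem B]
Consider the $\cS$-linear map
\[
\delta:B_f\otimes_\cS B_f\to B_g,\qquad \delta(a\otimes b)=\kappa(ab)-\kappa(a)\kappa(b).
\]
Near a general point of $\Lambda_W$ it is a bilinear map of vector bundles, by Lemma~\ref{fiber}. It vanishes on general fibers by hypothesis, so it vanishes there. Hence the image of $\delta$ is zero at the generic point of every component of $\Lambda$. By Theorem A(1), these are the only associated points of $B_g$. Therefore $\delta=0$, and Theorem A(3) gives the isomorphism of trigraded rings.
\end{proof}

\section{Critical points on small resolutions}
Throughout this section $f:X\to Z$ and $g:Y\to Z$ are projective small resolutions, $Z\subset S$, and $K_Z$ is Cartier. We construct $\kappa$, and show that it is multiplicative at simple critical points. The key input is that $\kappa$ is defined over $\Z$.

\begin{Lemma}\label{canonical}
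There is a unique morphism $\kappa:Rf_*\Z_X\to Rg_*\Z_Y$ which is the identity on a dense open subset of $Z$. It is an isomorphism and respects Poincar\'e duality.
\end{Lemma}

\begin{proof}
Let $n=\dim Z$. Adjunction and base change identify $\Hom(Rf_*\Z,Rg_*\Z)$ with the Borel--Moore homology group $H_{2n}^{BM}(X\times_ZY,\Z)$; see \cite[\S8.6]{CG}. By smallness, the part of $X\times_ZY$ over a proper closed subset of $Z$ has dimension less than $n$. So restriction to a dense open set is bijective on this Hom group. The same holds for the pairs $(g,f)$, $(f,f)$ and $(g,g)$. The Verdier dual of $\kappa$ is generically the identity, and hence is the inverse of $\kappa$.
\end{proof}

\para\label{kappa}
We have $M_f^i=0$ for $i\neq0$, and $M=M_f^0$ is the intersection complex Hodge module of $Z$. Thus $\kappa$ underlies an isomorphism of Hodge modules $M^0_f\cong M^0_g$. Since $\omega_X=f^*\omega_Z$, formula \eqref{laumon} reads $\gr^FM\cong\omega_Z\otimes B_f$. We obtain an isomorphism of graded $\cS$-modules
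\[
\kappa:B_f\to B_g .
\]
It is the identity over a dense open subset of $Z$. The weight zero part of both sides is $\cO_Z$, so $\kappa(1)=1$.

Fix $z\in Z$, a local generator $\Omega$ of $\omega_Z$, and a function $w$ on $S$ which vanishes at $z$ and is not zero on $Z$. Put $u=w\circ f$ and $v=w\circ g$.

\para\textbf{The minimal exponent.}
Let $\tilde\alpha_x(u)$ be the minimal exponent of $u$ at $x\in u^{-1}(0)$. It is $\infty$ if $x$ is not critical. Let $\gamma_+\omega_X=\bigoplus_k\omega_X\partial_t^k$ be the direct image under the graph of $u$. It has the filtration $F_p=\bigoplus_{k\le p}\omega_X\partial_t^k$ and the Kashiwara--Malgrange filtration $V^\bullet$, which we index as in~\cite{MP}. We use four known facts.
\begin{enumerate}
\item[(a)] For $0<\alpha\le1$, we have $F_p\subset V^\alpha$ near $x$ if and only if $\tilde\alpha_x(u)\ge p+\alpha$ \cite[\S6]{MP}.
\item[(b)] Adding the square of a new variable adds $1/2$ to $\tilde\alpha$ \cite{S4}.
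\item[(c)] A germ of multiplicity $d\ge2$ in $k$ variables has $\tilde\alpha\le k/d$ \cite[Theorem E]{MP}.
\item[(d)] We have $\tilde\alpha>1$ if and only if the hypersurface is reduced with rational singularities \cite{S3}.
\end{enumerate}

\begin{Lemma}\label{simple}
If all critical points of $u$ on $f^{-1}(z)$ are simple, then so are all critical points of $v$ on $g^{-1}(z)$.
\end{Lemma}

\begin{proof}
We first check that a nonzero critical germ in $n$ variables is simple if and only if $\tilde\alpha>(n-1)/2$. By the splitting lemma it is a sum of $n-k$ squares and a germ of order at least $3$ in $k$ variables. By (b) and (c), $\tilde\alpha\le(n-k)/2+k/3$. So either condition forces $k\le2$. By (b) we may then assume that $n=3$. The claim becomes (d), since the rational hypersurface singularities of dimension two are the Du Val singularities.

It now suffices to show that $a=\min_{x\in f^{-1}(z)}\tilde\alpha_x(u)$ depends only on $(M,F)$ and $w$. We claim that
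\[
a=\min\big\{p+\alpha:\ p\ge0,\ 0\le\alpha<1,\ (F_p\gr_V^\alpha\gamma_+M)_z\neq0\big\}.
\]
By \cite[Proposition 3.3.17]{S1}, the filtered module $\gr_V^\alpha\gamma_+M$ is the strict direct image of $\gr^\alpha_V\gamma_+\omega_X$.

If $p+\alpha<a$, then $F_p\subset V^{>\alpha}$ near $f^{-1}(z)$, by (a). So $F_p\gr_V^\alpha$ vanishes on $X$, and hence on $S$.

If $p+\alpha=a$, then $F_{p-1}\subset V^{>\alpha}$ and $F_p\subset V^\alpha$ near $f^{-1}(z)$. For $\alpha=0$ the second inclusion follows from $F_{p-1}\subset V^1$. So $Q=F_p\gr_V^\alpha\gamma_+\omega_X$ is the lowest piece of the filtration, and is a quotient of $F_p/F_{p-1}\cong\omega_X$. By (a) it is nonzero at some point of $f^{-1}(z)$. It is generated by $\Omega$, so $(f_*Q)_z\neq0$. Finally $f_*Q=F_p\gr_V^\alpha\gamma_+M$ by strictness. This proves the claim.
\end{proof}

\begin{Proposition}\label{torelli}
Suppose that all critical points of $u$ on $f^{-1}(z)$ are simple. Restrict $\kappa$ to the graph of $dw$ and take the stalk at $z$. The resulting map
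\[
\kappa:\prod_{x\in f^{-1}(z)}\mathrm{Jac}(u,x)\longrightarrow\prod_{y\in g^{-1}(z)}\mathrm{Jac}(v,y)
\]
is an isomorphism of algebras.
\end{Proposition}

\begin{proof}
The critical points of $v$ over $z$ are simple by Lemma~\ref{simple}. Multiply $X$, $Y$, $Z$ and $S$ by an affine line and add the square of the new coordinate to $w$. This changes neither the algebras nor the map. So we may assume that $n$ is odd and at least $3$.

\emph{Step 1: Milnor lattices.}
Let $U$ be a Milnor neighborhood of $z$ for $w$, and let $U_\epsilon=U\cap w^{-1}(\epsilon)$. Vanishing cycles commute with proper direct image. Hence
\[
H_n(f^{-1}U,f^{-1}U_\epsilon;\Z)=\bigoplus_xL_x ,
\]
where $L_x$ is the Milnor lattice of the critical point $x$. Pull back the intersection form of the manifold $f^{-1}U_\epsilon$ along the boundary map. The local Milnor fibers are disjoint, so the result is the orthogonal sum of the intersection forms $I$ of the $L_x$. The same description holds for $Y$.

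The map $\kappa$ induces an isomorphism $\bigoplus_yL_y\to\bigoplus_xL_x$ commuting with the monodromy $T$. For small $\epsilon\ne0$, the restrictions of $f$ and $g$ over $w^{-1}(\epsilon)$ are small resolutions. The restriction of $\kappa$ is generically the identity, so it respects Poincar\'e duality by Lemma~\ref{canonical}. Therefore our isomorphism is an isometry.

Since $n$ is odd, each $L_x$ and each $L_y$ is an irreducible root lattice, up to a common sign. An isometry permutes the irreducible components of a root system. We obtain a bijection $y\mapsto x$ and isometries $L_y\to L_x$ commuting with $T$. They preserve the Seifert form $\ell$, because $I(a,b)=\ell((T-1)a,b)$ and $I$ is nondegenerate. The germs at $x$ and $y$ have the same type, so they are right equivalent.

For a simple singularity, every automorphism of the Milnor lattice preserving $\ell$ is, up to sign, induced by a coordinate change preserving the function. This is Hertling's result \cite[Theorem 3.3(a),(e)]{He}, combined with the fact that all members of a $\mu$-constant family of simple singularities are right equivalent. Hence each map $L_y\to L_x$ is $\pm(\varphi_y)_*$ for a biholomorphic germ
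\[
\varphi_y:(Y,y)\to(X,x),\qquad u\circ\varphi_y=v .
\]

\emph{Step 2: Brieskorn lattices.}
Let $\cD_\hbar=\bigoplus F_p\cD_S\,\hbar^p$ and $M_\hbar=\bigoplus F_pM\,\hbar^p$. Let $\mathscr E$ be the left $\cD_\hbar$-module $\cO_S[\hbar]e^{w/\hbar}$. Using analytic stalks, put
\[
H=\varprojlim_k\ \cH^0\big(M_\hbar\otimes^L_{\cD_\hbar}\mathscr E/\hbar^k\big)_z .
\]
This module and its connection in the variable $\hbar$ are functorial in $(M,F)$. By strictness and the projection formula, the complex inside the limit is
\[
Rf_*\big(\Omega_X^{n+\bullet}[\hbar]/\hbar^k,\ \hbar d+du\wedge\big).
\]
Therefore $H=\bigoplus_xH_x$, where
\[
H_x=\Omega^n_{X,x}[[\hbar]]\big/(\hbar d+du\wedge)\,\Omega^{n-1}_{X,x}[[\hbar]]
\]
is the completed Brieskorn lattice. The quotient $H/\hbar H=\bigoplus_x\mathrm{Jac}(u,x)\,\Omega$ is the stalk at $z$ of the restriction of $\gr^FM$ to the graph of $dw$. So $\kappa$ gives an isomorphism $\bigoplus H_x\to\bigoplus H_y$ whose reduction modulo $\hbar$ is the map in the statement.

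We compare this isomorphism with Step 1. Let $G$ be the Gauss--Manin system of $(M,w)$ at $z$, that is, the degree zero cohomology of the stalk of the relative de Rham complex of $\gamma_+M=M[\partial_t]$. By the theorem of Kashiwara and Malgrange, $\bigoplus_{0\le\alpha<1}\gr_V^\alpha G$ is the space of vanishing cycles of $M$ at $z$, functorially in $M$. Setting $\partial_t=-\hbar^{-1}$ gives a functorial map $G\to H[\hbar^{-1}]$. Computed on $X$, it is the restriction to the local Gauss--Manin systems of the critical points, followed by their formal microlocalization. So it is bijective on $\gr^\alpha_V$ for $0\le\alpha<1$, and gives the classical identification of these pieces of $H_x[\hbar^{-1}]$ with $\Hom(L_x,\C)$; see~\cite{S5}.

The connection on $H[\hbar^{-1}]$ is regular singular. A morphism of regular singular connections over $\C(\!(\hbar)\!)$ is determined by its effect on these graded pieces. By Step 1, it follows that
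\[
\kappa=\bigoplus_y\pm\varphi_y^*:\ \bigoplus_xH_x\longrightarrow\bigoplus_yH_y .
\]

\emph{Step 3: the unit.}
Reduce modulo $\hbar$. For $a\in\mathrm{Jac}(u,x)$ we get $\kappa(a\Omega)=\varphi_y^*(a)\cdot(\pm\varphi_y^*\Omega)$. By~(\ref{kappa}) we have $\kappa(\Omega)=\Omega$, so $\pm\varphi_y^*\Omega=\Omega$ in $\mathrm{Jac}(v,y)\,\Omega$. Hence $\kappa(a)=\varphi_y^*(a)$, which is multiplicative.
\end{proof}

\section{Proof of Theorem C and Theorem D}
We deduce Theorem C from Theorem B and Section 5. Then we prove Theorem D and discuss mirror symmetry.

\begin{proof}[Proof of Theorem C]
Let $f:X\to Z$ be of simple type, and let $g:Y\to Z$ be any projective small resolution. We check the hypothesis of Theorem B for the map $\kappa$ of~(\ref{kappa}). On the component $\Lambda_Z$ it holds because $\kappa$ is generically the identity.

Let $\Lambda_W$ be another component, and let $(z,\xi)$ be general. The slice $N$ is a general fiber of $s$. So it is transversal to $f$ and $g$, the intersection $Z\cap N$ is normal, and $f_N$ and $g_N$ are small resolutions of it. By adjunction its canonical divisor is Cartier.

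The inclusion used in Lemma~\ref{restrict}(2) also gives a map of the filtered Spencer complexes which compute the direct images. It identifies the non-characteristic restriction of $(M^0_f,F)$ to $N$ with $(M^0_{f_N},F)$, and its associated graded is the isomorphism of that lemma. The same holds for $g$. The restriction of $\kappa$ to $N$ is generically the identity, so by Lemma~\ref{canonical} it is the canonical map for $f_N$ and $g_N$.

Now apply Section 5 on $N$, with $w=\sum\xi_jx_j$. Lemma~\ref{simple} shows that $g$ is of simple type. Proposition~\ref{torelli} shows that $J_f(z,\xi)\to J_g(z,\xi)$ is multiplicative. Theorem B finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem D]
Shrinking $T$, let $t$ be a coordinate which vanishes only at $0$. Suppose that $W\subset S_0$ for some component $\Lambda_W$ of the support of $B_f$. Then $\Lambda_W$ contains $(z,dt)$ for general $z\in W$. This contradicts \eqref{supp}, since $X$ is smooth over $T$. By Theorem A(1), $B_f$ has no $t$-torsion. The same holds for $B_g$.

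The given isomorphism induces an isomorphism of algebras $\kappa:B_f\to B_g$ over $S\setminus S_0$. We claim that it extends to an isomorphism over $S$. An extension is unique and multiplicative, because there is no $t$-torsion. So the claim is local on $S$, and we may assume that $\omega_X^{\otimes r}$ and $\omega_Y^{\otimes r}$ are trivial.

The varieties $X$ and $Y$ are smooth, proper over $S$, and birational. So they have the same regular functions and the same $r$-canonical forms. Hence a generator of $\omega_X^{\otimes r}$ is also a generator of $\omega_Y^{\otimes r}$. The associated \'etale $\mu_r$-covers again satisfy the hypotheses of the theorem. An extension for the covers is $\mu_r$-equivariant by uniqueness, and descends. So we may assume that a single form $\Omega$ trivializes both $\omega_X$ and $\omega_Y$.

Then $B_f^i=\gr^FM_f^i$ and $B_g^i=\gr^FM^i_g$. By the first paragraph, no strict support of $M_f^i$ or $M^i_g$ lies in $S_0$. By~(\ref{saito}), the isomorphism $M_f^i\cong M_g^i$ over $S\setminus S_0$ extends to an isomorphism of Hodge modules on $S$. Its associated graded is the required extension.

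Theorem A(3) now gives an isomorphism of algebras $\cB_f\cong\cB_g$. Both morphisms are transversal to $S_0$. Lemma~\ref{restrict}(2), followed by Lemma~\ref{restrict}(1), gives $\HT^*(X_0)\cong\HT^*(Y_0)$.

For the last assertion choose $r$ such that $\omega_X^{\otimes r}$ and $\omega_Y^{\otimes r}$ are relatively generated. Their direct images on $T$ are the same vector bundle, by birational invariance. Let $S$ be its projectivization. The two pluricanonical maps to $S$ are Calabi--Yau morphisms, and they agree over $T\setminus0$.
\end{proof}

\para\label{open}\textbf{What remains.}
For an arbitrary pair of small resolutions, the map $\kappa$ of~(\ref{kappa}) still exists, and Theorem B reduces its multiplicativity to the algebras $J_f(z,\xi)$. When the critical points are isolated, Step 2 of Proposition~\ref{torelli} still identifies the sums of their Brieskorn lattices, together with the integral structures. Recovering the Jacobian algebras from these data is a Torelli problem of the kind posed in~\cite{He}. We have used only its simplest case. For resolutions which are not small, one must also choose $\kappa$ on the summands with smaller support. We do not know how to do this in general.

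\para We end with an interpretation, which is not used above. A fibration on a Calabi--Yau manifold is expected to be mirror to a degeneration~\cite{DHT}, with the perverse filtration corresponding to the monodromy weight filtration. On the degenerating side, the logarithm of the monodromy is a derivation of the cup product, and Deligne's splitting of the limit mixed Hodge structure is multiplicative. Theorem A provides the corresponding multiplicative splitting for the Hochschild product, without assuming that a mirror exists. Theorems C and D are cases of the prediction, discussed at the end of~\cite{HX}, that this product is the same at different points of the stringy K\"ahler moduli space.

\end{document}
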